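\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfg}{\mathbf g}
\newcommand{\bfh}{\mathbf h}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The rank zero formula for triple products]{A short proof of the rank zero formula for the triple product $p$-adic $L$-function}
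\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatti, Guitart, Masdeu and Rotger expressed the value of a triple product $p$-adic $L$-function at weights $(2,1,1)$ through the logarithm of a non-crystalline global class, assuming that a Selmer group vanishes. We deduce their theorem from the reciprocity law of Darmon and Rotger in a few lines, with no global duality and no structure theory for the relaxed Selmer group. One cup product then shows that, in analytic rank zero, the special value formula holds without the Selmer hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\in S_2(N_f)$ be the newform of an elliptic curve $E/\Q$, and let
\[
g\in S_1(N_g,\chi),\qquad h\in S_1(N_h,\bar\chi)
\]
be newforms of weight one. Write $\rho=\rho_g\otimes\rho_h$ for the tensor product of their Artin representations. Fix an odd prime $p\nmid N_fN_gN_h$, and for $\phi\in\{f,g,h\}$ let $\alpha_\phi,\beta_\phi$ be the roots of the Hecke polynomial of $\phi$ at $p$. Throughout we keep the setting of Gatti, Guitart, Masdeu and Rotger \cite{GGMR}, and in particular the following hypotheses.

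\begin{assumption}\label{ass}
The root $\alpha_f$ is a $p$-adic unit, $\alpha_g\ne\beta_g$ and $\alpha_h\ne\beta_h$. All local signs of $L(E\otimes\rho,s)$ are $+1$, and $\gcd(N_f,N_g,N_h)$ is square-free.
\end{assumption}

Let $\bff,\bfg,\bfh$ be Hida families through the stabilisations $f_\alpha,g_\alpha,h_\alpha$. Consider the $p$-adic $L$-functions of \cite{DR14} in which $\bff$, respectively $\bfg$, has the dominant weight, formed with the test vectors of Hsieh \cite{Hsieh}, and put
\[
\cL_p^f:=\cL_p^f(\bff,\bfg,\bfh)(2,1,1),\qquad
\cL_p^g:=\cL_p^g(\bff,\bfg,\bfh)(2,1,1).
\]
The first number is an explicit multiple of $\sqrt{L(E\otimes\rho,1)}$. The second is not given by interpolation. When $L(E\otimes\rho,1)=0$ it is the subject of the Elliptic Stark Conjecture of Darmon, Lauder and Rotger \cite{DLR}.

The rank zero case was treated in \cite{GGMR}. Locally at $p$, the representation $V=V_p(E)\otimes V_g\otimes V_h$ is a sum of four pieces $V^{\alpha\alpha},V^{\alpha\beta},V^{\beta\alpha},V^{\beta\beta}$, indexed by the eigenvalues of Frobenius on $V_g$ and $V_h$. Call a class $\xi\in\coh^1(\Q,V)$ \emph{normalised} if it is unramified away from $p$, its first three components at $p$ are crystalline, and its fourth has dual exponential $1$. The $\alpha\beta$-component of such a class comes from a local point $R_{\beta\alpha}$ of $E$. Let $\kappa$ be the generalised Kato class of $(f,g_\alpha,h_\alpha)$ constructed by Darmon and Rotger \cite{DR17}.

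\begin{theorem*}[cf.\ Theorems \ref{thm:main} and \ref{thm:free}]
If $L(E\otimes\rho,1)\ne0$, a normalised class exists. For every normalised class $\xi$ the following hold.
\begin{enumerate}
\item If the Bloch--Kato Selmer group $\Sel_p(\Q,V)$ vanishes, then
\[
\kappa=a\,\Theta_g\Theta_h\,\cL_p^f\cdot\xi
\qquad\text{and}\qquad
\cL_p^g=\cE\times\frac{\log_p(R_{\beta\alpha})}{\cL_{g_\alpha}}\times\cL_p^f .
\]
\item If $L(E\otimes\rho,1)\neq0$, the second identity holds whether or not $\Sel_p(\Q,V)$ vanishes.
\end{enumerate}
Here $a$ and $\cE$ are products of Euler factors at $p$, and $\Theta_g,\Theta_h,\cL_{g_\alpha}$ are the $p$-adic periods of \S\ref{sec:periods}.
\end{theorem*}

Part (1) is the main theorem of \cite{GGMR} (Theorem 3.2 there, where the second identity is stated up to an algebraic factor). Their proof first determines the whole relaxed Selmer group. They use Poitou--Tate duality to identify it with the singular quotient at $p$, compute that quotient from the ordinary filtration of $V_p(E)$, and obtain a basis of four classes, one of which is $\xi$. They then locate $\kappa$ in this basis. The sequel \cite{GR} also works with such a basis.

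We reverse the order and obtain $\xi$ by rescaling $\kappa$. Duality served only to show that $\xi$ exists, and $\kappa$ already shows this unless every term in the theorem is zero. Uniqueness is the definition of the Selmer group. So the Poitou--Tate sequence, the dual Selmer groups, the computations with the ordinary filtration and the other three basis vectors all drop out. The last step, comparing two coordinates of $\kappa$, is that of \cite{GGMR}.

Like \cite{GGMR}, we take the reciprocity law for $\kappa$ from \cite{DR17} and the interpolation formula for $\cL_p^f$ from \cite{Hsieh}. These are deep results, and we neither reprove nor simplify them. What is simplified is the passage from them to the theorem, which now needs only the basic local theory of Bloch and Kato.

Part (2) removes one of the two rank zero hypotheses of the formula in the introduction of \cite{GGMR}. It is not needed for part (1). Its proof borrows the cup product argument, going back to Kolyvagin and Kato, by which Mordell--Weil groups are bounded in \cite[\S6]{DR17}. It also shortens the proof of the second theorem of \cite{GGMR}, for which no bound on a Selmer group is now required.

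\begin{theorem*}[cf.\ Theorem \ref{thm:CM}]
If $g$ and $h$ are theta series of one imaginary quadratic field in which $p$ splits, and $L(E\otimes\rho,1)\ne0$, then $\cL_p^g=0$.
\end{theorem*}

Section \ref{sec:coh} contains the definitions, \S\ref{sec:formula} the special value formula, and \S\ref{sec:CM} the case of theta series.

\section{The cohomology of $f\otimes g\otimes h$}\label{sec:coh}

In this section we define the objects in the statement, together with two linear forms $s$ and $r$ on global classes.

\subsection{Representations and periods}\label{sec:periods}
Let $H/\Q$ be a finite Galois extension, unramified at $p$, through which $\rho_g$ and $\rho_h$ factor. Let $L$ be a number field over which they are defined and which contains $\alpha_g,\beta_g,\alpha_h,\beta_h$. Fix an embedding $\bar\Q\hookrightarrow\bar\Q_p$ and a finite extension $F/\Q_p$ containing the completions $H_p$ and $L_p$. We take coefficients in $F$, and set
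\[
V_f=V_p(E)\otimes_{\Q_p}F,\qquad V_{gh}=V_g\otimes V_h,\qquad V=V_f\otimes V_{gh}.
\]
Choose $L$-rational eigenvectors $v_g^\alpha,v_g^\beta$ of the arithmetic Frobenius $\Frob_p$, with eigenvalues $\alpha_g,\beta_g$, and likewise for $h$. For $i,j\in\{\alpha,\beta\}$ put $v_{ij}=v_g^i\otimes v_h^j$ and $V^{ij}=V_f\otimes Fv_{ij}$. Then $V=\bigoplus V^{ij}$ as a $G_{\Q_p}$-module.

If $W$ is an $F$-linear representation of $\Gal(H_p/\Q_p)$, its Dieudonn\'e module is $D(W)=(H_p\otimes_{\Q_p}W)^{G_{\Q_p}}$. Since $H_p\subset F$, the module $H_p\otimes_{\Q_p}W$ is a product of copies of $W$ permuted simply transitively by $\Gal(H_p/\Q_p)$. Multiplication $c\otimes w\mapsto cw$ therefore identifies $D(W)$ with $W$, compatibly with tensor products. We always make this identification.

Ohta's canonical period of $\bfg$ \cite{Ohta} specialises to a basis $\omega_g$ of $D(Fv_g^\alpha)$. The basis $\eta_g$ of $D(Fv_g^\beta)$ is the one that pairs with $\omega_g$ to the Gauss sum of $\chi$; see \cite[\S2]{DR16}. Define $\Omega_g,\Theta_g,\cL_{g_\alpha}\in F^\times$ by
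\begin{equation}\label{eq:periods}
\omega_g=\Omega_g\,v_g^\alpha,\qquad \eta_g=\Theta_g\,v_g^\beta,\qquad \cL_{g_\alpha}=\Omega_g/\Theta_g,
\end{equation}
and define $\eta_h=\Theta_hv_h^\beta$ in the same way. The period $\cL_{g_\alpha}$ does not involve $f$ or $h$. Before the identification, $\Omega_g$ and $\Theta_g$ are elements of $H_p\otimes F$ with Frobenius eigenvalues $\alpha_g^{-1}$ and $\beta_g^{-1}$, so that $\cL_{g_\alpha}$ has eigenvalue $\beta_g/\alpha_g$.

\subsection{The Bloch--Kato maps}\label{sec:BK}
Trivialise the lines $D(V_f)/\Fil^0$ and $\Fil^0D(V_f)$ by pairing with the de Rham classes $\omega_f$ and $\eta_f$ attached to $f$ in \cite{DR17}. Let $\log_p\colon E(H_p)\to H_p$ be the formal group logarithm defined by $\omega_f$. For $W=V_{gh}$ or $W=Fv_{ij}$, the dual exponential and the logarithm become maps
\[
\exp^*\colon\coh^1(\Q_p,V_f\otimes W)\to W,\qquad
\log\colon\coh^1_f(\Q_p,V_f\otimes W)\xrightarrow{\ \sim\ }W,
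\]
where $\coh^1_f$ is the subspace of crystalline classes. We use two standard facts \cite[Proposition 3.8, Examples 3.10.1 and 3.11]{BK}; one applies them over $H_p$, tensors with $W$ and takes invariants.
\begin{itemize}
\item The kernel of $\exp^*$ is $\coh^1_f(\Q_p,V_f\otimes W)$.
\item The Kummer map identifies this kernel with $(E(H_p)\mathbin{\hat\otimes}W)^{G_{\Q_p}}$, and $\log$ is given by $P\otimes w\mapsto\log_p(P)\,w$.
\end{itemize}

\subsection{Normalised classes}
The relaxed Selmer group $\Sel_{(p)}(\Q,V)$ consists of the classes in $\coh^1(\Q,V)$ that are unramified at every prime $\ell\neq p$. For such a class $x$, let $x_{ij}\in\coh^1(\Q_p,V^{ij})$ be the components of $\res_p(x)$. The Selmer group $\Sel_p(\Q,V)$ is the subspace on which all four components are crystalline. Between the two lies
\[
S:=\{x\in\Sel_{(p)}(\Q,V): x_{\alpha\alpha},\ x_{\alpha\beta},\ x_{\beta\alpha}\text{ are crystalline}\}.
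\]
Define linear forms $s,r\colon S\to F$ by
\[
\exp^*(x_{\beta\beta})=s(x)\,v_{\beta\beta},\qquad
\log(x_{\alpha\beta})=r(x)\,v_{\alpha\beta}.
\]
The first fact of \S\ref{sec:BK} says that
\begin{equation}\label{eq:ker}
\ker s=\Sel_p(\Q,V).
\end{equation}

A class $\xi\in S$ is \emph{normalised} if $s(\xi)=1$. This is the property that defines the class $\xi^{\beta\beta}$ in \cite[Theorem 3.2]{GGMR}. Its \emph{local point} $R_{\beta\alpha}\in E(H_p)\mathbin{\hat\otimes}F$ is given by $\xi_{\alpha\beta}=R_{\beta\alpha}\otimes v_{\alpha\beta}$. Frobenius acts on this point by $(\alpha_g\beta_h)^{-1}=\beta_g\alpha_h$, and the second fact of \S\ref{sec:BK} says that
\begin{equation}\label{eq:R}
r(\xi)=\log_p(R_{\beta\alpha}).
\end{equation}

\section{The special value formula in rank $0$}\label{sec:formula}

We state the two quoted results, prove the theorem of \cite{GGMR}, and then remove the Selmer hypothesis.

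\subsection{Interpolation and reciprocity}
The point $(2,1,1)$ is in the interpolation range of $\cL_p^f(\bff,\bfg,\bfh)$. Hsieh's formula \cite{Hsieh}, in the normalisation of \cite[\S5]{DR22}, gives
\begin{equation}\label{eq:interp}
\cL_p^f=\frac{A\,\mathfrak e}{\pi^2\|f\|^2}\sqrt{L(E\otimes\rho,1)},
\qquad
\mathfrak e=\frac{\prod_{\lambda,\mu}(1-\lambda\mu/\alpha_f)}{(1-p\alpha_f^{-2})(1-\alpha_f^{-2})},
\end{equation}
for a suitable choice of square root. Here $A\in\Q^\times$ is explicit, $\|f\|^2=\int_{X_0(N_f)}|f|^2\,dx\,dy$, and the product is over $\lambda\in\{\alpha_g,\beta_g\}$ and $\mu\in\{\alpha_h,\beta_h\}$. No factor of $\mathfrak e$ vanishes, because $\lambda\mu$ is a root of unity and $\alpha_f$ is a $p$-adic unit of complex absolute value $\sqrt p$. Hence $\cL_p^f=0$ if and only if $L(E\otimes\rho,1)=0$.

The second result is the weight one specialisation of \cite[Propositions 2.8, 5.1, 5.2 and Theorem 5.3]{DR17}. Versions in three variables are proved in \cite{DR22} and \cite[Theorem A]{BSV}.

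\begin{theorem}[Darmon--Rotger]\label{thm:DR}
The class $\kappa=\kappa(f,g_\alpha,h_\alpha)$ lies in $S$, and
\[
\exp^*(\kappa_{\beta\beta})=a\,\cL_p^f\cdot\eta_g\otimes\eta_h,\qquad
\log(\kappa_{\alpha\beta})=b\,\cL_p^g\cdot\omega_g\otimes\eta_h,
\]
where $a,b\in F^\times$ are explicit products of Euler factors at $p$.
\end{theorem}

Put $\cE:=a/b$. The values of the constants are discussed in Remark \ref{rem:constants}; the proofs use only that they are nonzero. By \eqref{eq:periods}, the two identities read
\begin{equation}\label{eq:coords}
s(\kappa)=a\,\Theta_g\Theta_h\,\cL_p^f,\qquad
r(\kappa)=b\,\Omega_g\Theta_h\,\cL_p^g .
\end{equation}

\subsection{The formula}

\begin{theorem}[Gatti--Guitart--Masdeu--Rotger]\label{thm:main}
Suppose that $\Sel_p(\Q,V)=0$. There is at most one normalised class $\xi$, and there is one if $L(E\otimes\rho,1)\ne0$. Any such class satisfies
\begin{align}
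\kappa&=a\,\Theta_g\Theta_h\,\cL_p^f\cdot\xi,\label{eq:class}\\
\cL_p^g&=\cE\times\frac{\log_p(R_{\beta\alpha})}{\cL_{g_\alpha}}\times\cL_p^f.\label{eq:value}
\end{align}
If $L(E\otimes\rho,1)=0$, then $\kappa=0$ and $\cL_p^f=\cL_p^g=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:ker} the form $s$ is injective, which gives uniqueness.

If $L(E\otimes\rho,1)=0$, then $\cL_p^f=0$, so $s(\kappa)=0$ and $\kappa=0$. Then $\cL_p^g=0$ by \eqref{eq:coords}, and both identities read $0=0$.

Otherwise $s(\kappa)\ne0$, and $\xi=\kappa/s(\kappa)$ is the normalised class. This is \eqref{eq:class}. By \eqref{eq:R} and \eqref{eq:coords},
\begin{equation}\label{eq:ratio}
\log_p(R_{\beta\alpha})=\frac{r(\kappa)}{s(\kappa)}
=\frac{b\,\Omega_g\,\cL_p^g}{a\,\Theta_g\,\cL_p^f}
=\frac{\cL_{g_\alpha}\,\cL_p^g}{\cE\,\cL_p^f},
\end{equation}
which is \eqref{eq:value}.
\end{proof}

\begin{remark}\label{rem:constants}
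The constants of Theorem \ref{thm:DR} are recorded in \cite[\S3]{GGMR} as
\[
a=\frac{2(1-p\alpha_f\alpha_g^{-1}\alpha_h^{-1})}
{\alpha_g\alpha_h(1-\alpha_f^{-1}\alpha_g\alpha_h)(1-\chi^{-1}(p)\alpha_f^{-1}\alpha_g\alpha_h^{-1})},
\qquad
b=\frac{2}{1-\chi(p)p^{-1}\alpha_f\alpha_g^{-1}\alpha_h}.
\]
With these values, \eqref{eq:class} and \eqref{eq:value} are the two formulas of \cite[Theorem 3.2]{GGMR}, except that the $\alpha_f$ in $b$ is missing from the factor $\cE$ printed there. The usual shape of Perrin-Riou's interpolation factor also suggests $p^{-1}$ in place of $p$ in the numerator of $a$. We have not recomputed these constants. Our statements and proofs are unaffected by such corrections, or by a rescaling of $\kappa$.
\end{remark}

\subsection{Removing the Selmer hypothesis}
If $\Sel_p(\Q,V)\neq0$, a normalised class is no longer unique. In analytic rank zero its local point still is.

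\begin{theorem}\label{thm:free}
Suppose that $L(E\otimes\rho,1)\ne0$. Then normalised classes exist, they all have the same local point $R_{\beta\alpha}$, and \eqref{eq:value} holds.
\end{theorem}

\begin{proof}
The class $\kappa/s(\kappa)$ is normalised and satisfies \eqref{eq:ratio}, since that computation did not involve the Selmer group. By \eqref{eq:ker}, any other normalised class differs from it by some $z\in\Sel_p(\Q,V)$. As $\log$ is injective, it suffices to show that $r(z)=0$.

Since $\det V_g\otimes\det V_h$ is trivial, the two determinants give a $G_\Q$-invariant perfect pairing $(\ ,\ )$ on $V_{gh}$. The only $v_{ij}$ that pairs nontrivially with $v_{\beta\alpha}$ is $v_{\alpha\beta}$. Together with the Weil pairing, $(\ ,\ )$ defines a map $V\otimes V\to F(1)$, and hence local cup product pairings $\langle\ ,\ \rangle_v$ with values in $F$.

Let $\kappa'=\kappa(f,g_\alpha,h_\beta)$. Apply Theorem \ref{thm:DR} and \eqref{eq:interp} with $\alpha_h$ and $\beta_h$ interchanged. They show that $\kappa'\in\Sel_{(p)}(\Q,V)$ and that
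\[
\exp^*(\res_p\kappa')=t\,v_{\beta\alpha}\quad\text{with }t\ne0 .
\]
At a prime $\ell\ne p$ both $z$ and $\kappa'$ are unramified, so $\langle z,\kappa'\rangle_\ell=0$. The local cohomology at the real place is zero. The local invariants of $z\cup\kappa'$ add up to zero by global class field theory, so $\langle z,\kappa'\rangle_p=0$.

On the other hand, $z$ is crystalline at $p$, and $\exp^*$ is by definition the transpose of $\exp=\log^{-1}$. So, up to a nonzero constant coming from the trivialisations of \S\ref{sec:BK}, the number $\langle z,\kappa'\rangle_p$ equals
\[
\bigl(\log(\res_pz),\,\exp^*(\res_p\kappa')\bigr)=r(z)\,t\,(v_{\alpha\beta},v_{\beta\alpha}).
\]
Thus $r(z)=0$.
\end{proof}

Substituting \eqref{eq:interp} into \eqref{eq:value} gives the formula in the introduction of \cite{GGMR}, now with no Selmer hypothesis. The complex period is written $\pi\langle f,f\rangle$ there.

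\begin{corollary}
If $L(E\otimes\rho,1)\ne0$, then
\[
\cL_p^g(\bff,\bfg,\bfh)(2,1,1)=\frac{A\cdot\cE\,\mathfrak e}{\pi^2\|f\|^2}\times
\frac{\log_p(R_{\beta\alpha})}{\cL_{g_\alpha}}\times\sqrt{L(E\otimes\rho,1)}.
\]
\end{corollary}

\section{Theta series of an imaginary quadratic field in which $p$ splits}\label{sec:CM}

We keep Assumption \ref{ass}, and suppose that $\rho_g$ and $\rho_h$ are induced from characters of one imaginary quadratic field $K$ in which $p$ splits. The next result is \cite[Theorem 4.1]{GGMR}, and we use the same splitting of $V$ as its authors. They must first show that $\Sel_p(\Q,V)=0$, for which they appeal to the work of Gross--Zagier and Kolyvagin. Theorem \ref{thm:free} makes that step unnecessary.

\begin{theorem}[Gatti--Guitart--Masdeu--Rotger]\label{thm:CM}
If $L(E\otimes\rho,1)\neq0$, then $\cL_p^g=0$.
\end{theorem}

\begin{proof}
The induced representation $V_g$ is a sum of two $G_K$-stable lines, which every element of $G_\Q\setminus G_K$ interchanges. Since $G_{\Q_p}\subset G_K$ and $\alpha_g\ne\beta_g$, these lines are $Fv_g^\alpha$ and $Fv_g^\beta$. The same holds for $h$. Therefore
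\[
V=(V^{\alpha\alpha}\oplus V^{\beta\beta})\oplus(V^{\alpha\beta}\oplus V^{\beta\alpha})
\]
is a decomposition into two $G_\Q$-modules. Project a normalised class to the first of them. The result is still normalised, and its $\alpha\beta$-component is zero. Thus $R_{\beta\alpha}=0$, and Theorem \ref{thm:free} gives $\cL_p^g=0$.
\end{proof}

\end{document}
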